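\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\bf Can black holes keep pace with an accelerating universe?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
A universe accelerated by a quintessence field with constant parameter
$-1<\omega<-1/3$ is self-similar, so its counterpart of the Schwarzschild-de
Sitter metric would be a black hole growing in step with the cosmological
horizon. We prove that there is no such spherically symmetric black hole for any
$\omega$ in this range. This answers in the negative a question left open by
Carr, Harada, Kyo and Maeda. Apart from the Friedmann solution, every spherical
self-similar solution with an accelerating end and a cosmological horizon
contains a naked singularity. We also show that self-similarity cannot be
dropped: black holes form from smooth untrapped data which are exactly Friedmann
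outside an arbitrarily small ball.

\vspace{1cm}

Soon after the acceleration of the universe was discovered, two opposite
proposals were made about its effect on black holes. Gonz\'alez-D\'{\i}az [1]
found that a black-hole term could not be added to a particular static metric
with $p=\omega\rho$, $-1<\omega<-1/3$, and argued that quintessence forbids large
black holes. Bean and Magueijo [2] suggested that black holes fed by quintessence
may grow as fast as the cosmological horizon. The static question has since been
settled: static spherical matter with this equation of state admits no regular
Killing horizon [3]. The self-similar question has remained open. Harada, Maeda
and Carr [4] excluded self-similar scalar-field black holes in a decelerating
universe, but in an accelerating one their proof requires an exactly Friedmann
exterior. For a dark-energy perfect fluid such black holes were found numerically
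[5]. Kyo, Harada and Maeda [6] obtained asymptotically Friedmann solutions for
the scalar field and asked whether any of them contains a black hole, and the
review [7] suggested that some should, if the hole is not too large. Other
constructions with a rolling field are perturbative [8] or use additional gauge
fields [9].

In this letter we prove that spherical self-similar quintessence black holes do
not exist in an accelerating universe. The proof covers the whole range
$-1<\omega<-1/3$ and holes of every size. It allows a solid-angle anomaly at
infinity and weak discontinuities at the horizons, and it makes no assumption on
the causal character of the field gradient. It rests on an exact Wronskian
identity, Eq.~(19) below. We then show by a more elementary argument that black
holes which are not self-similar do form in the same universes. The two results
are stated precisely as (I) and (II), after their derivations.

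For $\omega=-1$ a black hole in an accelerating universe is described by the
Schwarzschild-de Sitter metric
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2,\qquad
f=1-\frac{2GM}{r}-\frac{\Lambda r^2}{3}, \tag{1}
\end{equation}
whose two horizons are generated by a symmetry that it shares with de Sitter
space. For $-1<\omega<-1/3$ the cosmological constant is replaced by a scalar
field which obeys, in units $8\pi G=1$,
\begin{equation}
R_{ab}=\partial_a\phi\,\partial_b\phi+Vg_{ab},\qquad \Box\phi=-\lambda V,\qquad
V=V_0e^{-\lambda\phi}, \tag{2}
\end{equation}
with $V_0>0$ and $\lambda=\sqrt{3(1+\omega)}$. The flat Friedmann solution with
$p=\omega\rho$ is [10]
\begin{equation}
ds^2=-dt^2+\Big(\frac{t}{t_0}\Big)^{2\alpha}(d\chi^2+\chi^2d\Omega_2^2),\qquad
V=\frac{\alpha(3\alpha-1)}{t^2},\qquad \alpha=\frac{2}{\lambda^2}>1. \tag{3}
\end{equation}
Suppose that a solution of Eq.~(2) has a vector field $\xi$ with
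${\cal L}_\xi g=2cg$, $c$ constant. Then ${\cal L}_\xi R_{ab}=0$, which equates
$(2c-\lambda\,\xi\phi)Vg_{ab}$ to a tensor of rank at most two. Hence
\begin{equation}
\lambda\,\xi\phi=2c. \tag{4}
\end{equation}
In particular a Killing vector is orthogonal to $\nabla\phi$, and cannot be
timelike where the field behaves as a fluid with $p+\rho>0$. A static ansatz
therefore misses even the background (3). The symmetry which takes the place of
time translation is the homothety
$\xi=t\partial_t-(\alpha-1)\chi\partial_\chi$, for which $c=1$.

We accordingly consider solutions of Eq.~(2) of the form $g=g_2+r^2d\Omega_2^2$,
where $g_2$, $r>0$ and $\phi$ are defined on a connected time-oriented surface
${\cal Q}$. Any regular centre is left out of ${\cal Q}$. We call the solution
{\it self-similar} if ${\cal Q}$ carries a smooth complete vector field $\xi$
with ${\cal L}_\xi g=2g$. A null orbit of $\xi$ is a {\it similarity horizon}.
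The fields are taken to be smooth, except that across isolated similarity
horizons they need only be $C^1$. By Eq.~(4) each orbit meets the curve $\phi=0$
exactly once, so ${\cal Q}=\mathbb R\times I$, where the orbit space $I$ is
connected and one-dimensional. We say that there is an {\it accelerating end} if
$I$ is an interval, at one end of which
\begin{equation}
Vr^2\to+\infty,\qquad V\,g(\xi,\xi)\to+\infty, \tag{5}
\end{equation}
and if this end lies to the future of the nearby orbits, which are spacelike.
This holds for the metric (3), and for both the asymptotically Friedmann and the
asymptotically quasi-Friedmann families of Ref.~[6]. In any space-time, we define
the {\it black-hole region} ${\cal B}$ as the set of events from which every
future-directed causal curve has finite proper length. No signal from ${\cal B}$
can reach an observer who lives forever.

To reduce the field equations, put
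\begin{equation}
\begin{gathered}
\epsilon=\alpha-1,\qquad m=1+\frac{2}{\epsilon}>1,\qquad
\nu=\frac{m+1}{2}=\frac{\alpha}{\epsilon},\\
U=\frac{V}{\nu},\qquad E=-g(\xi,\xi),\qquad B=r\sqrt U,\qquad
F=\frac{UE}{\epsilon^2}.
\end{gathered}\tag{6}
\end{equation}
By Eq.~(4), $B$ and $F$ are functions on $I$. Contracting the area form of $g_2$
with $U\xi/\epsilon$ gives an invariant, nowhere vanishing one-form $dx$. This
defines a coordinate $x$ on all of $I$, horizons included, in which $B$ and $F$
are $C^1$. We choose its sign so that the accelerating end is the lower end of
$I$, and write a prime for $d/dx$.

Where $F\neq0$ we may use the orbits and their orthogonal trajectories as
coordinate lines. Then $g_2=E(-d\tau^2+dy^2)$, with $\xi=\partial_\tau$ and
$dx=\epsilon F\,dy$. Let $s=\partial_y\ln r$, $q=\frac{\lambda}{2}\partial_y\phi$
and $n=\frac12\partial_y\ln|E|$; these depend on $y$ only. The two radial null
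components of the Einstein equations, their angular component and the wave
equation read
\begin{gather}
s_y+(1\pm s)^2-2(1\pm n)(1\pm s)=-\alpha(1\pm q)^2, \tag{7}\\
s_y+2s^2-2=E/r^2-EV, \tag{8}\\
q_y+2sq-2=-EV/\alpha. \tag{9}
\end{gather}
The difference and the sum of the two equations (7) give
\begin{equation}
n=\alpha q,\qquad s_y=\epsilon(s^2-1)-\alpha(s-q)^2. \tag{10}
\end{equation}
From the definitions, $F_y/F=2(n-q)=2\epsilon q$ and $B_y/B=s-q$, while
$E/r^2=\epsilon^2F/B^2$ and $EV=\alpha\epsilon F$. If we introduce
\begin{equation}
h=B',\qquad j=\frac{F'}{2B},\qquad P=\frac{Fh'}{B}, \tag{11}
\end{equation}
then $q=Bj$ and $s=Bj+\epsilon Fh/B$, and the field equations become
\begin{gather}
F\,(Bj'+3hj+1)=(m-1)(1-B^2j^2), \tag{12}\\
P+(m+1)hj+1=\frac{1-Fh^2}{B^2}, \tag{13}\\
mBj'+2P+(m+2)hj+1=0. \tag{14}
\end{gather}
Here Eq.~(12) is Eq.~(9), and Eq.~(13) is the difference of Eqs.~(8) and (9). The
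second equation in (10) takes the form $F(Bj'+hj+\epsilon P)=B^2j^2-1$, and
eliminating its right-hand side with Eq.~(12) gives Eq.~(14). The limit
$\omega\to-1$ corresponds to $m=1$. There Eqs.~(12) and (14) make $h$ constant,
and Eq.~(13) yields $h^2F=1-B^2/3-{\rm const}/B$, which is the metric (1). We have
to decide whether its two horizons can survive when $m>1$.

Three identities will decide this. By Eqs.~(13) and (14), the derivative of the
right-hand side of Eq.~(13) is $-(2h/B)[2P+(m+2)hj+1]=2mhj'$. Differentiating
Eq.~(13), and then Eq.~(14), we therefore obtain
\begin{equation}
P'+(m+1)jh'=(m-1)hj',\qquad Bj''+4hj'=jh'. \tag{15}
\end{equation}
Let $W=jh'-hj'$. The first of these equations can be written as
\[
Fh''=-B\,[(m+3)W+4hj']+\frac{Fhh'}{B}.
\]
Since $W'=jh''-hj''$, combining it with the second gives
\[
FW'+(m+3)BjW=-4hj'\Big(Bj-\frac{Fh}{B}\Big).
\]
In terms of
\begin{equation}
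X=|F|^{\nu}P,\qquad Z=|F|^{\nu}FW=|F|^\nu(BjP-Fhj'), \tag{16}
\end{equation}
we have thus shown that
\begin{gather}
X'=(m-1)|F|^{\nu}hj', \tag{17}\\
(B^4j')'=B^3jh', \tag{18}\\
Z'=-4|F|^{\nu}hj'\Big(Bj-\frac{Fh}{B}\Big). \tag{19}
\end{gather}

Let now $x_0$ be a zero of $F$ in the closure of the set $F\neq0$. As $h$ and $j$
are continuous, Eqs.~(13) and (14) show that $P$ and $j'$ have finite limits at
$x_0$. Eq.~(12) then gives $|F'(x_0)|=2$. Such zeros are therefore simple, and
since $I$ is connected and $F\not\equiv0$ there are no zeros of any other kind. It
follows from Eq.~(16) that {\it both $X$ and $Z$ tend to zero at every similarity
horizon}. Integrating Eq.~(17) from $x_0$, we also find
\begin{equation}
|h'(x)|\le C\max_{[x_0,x]}|j'|, \tag{20}
\end{equation}
on either side of $x_0$, with $C$ uniform on compact intervals that contain no
other zero of $F$. In particular $P(x_0)=0$, so Eqs.~(13) and (14) give the
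horizon values
\begin{equation}
(m+1)hj=\frac{1}{B^2}-1,\qquad m(m+1)Bj'=1-\frac{m+2}{B^2}. \tag{21}
\end{equation}

We begin the global analysis with the component $J$ of the set $F<0$ that contains
the accelerating end. In $J$ the curves of constant $\tau$ are timelike, and
toward the future $x$ decreases and $y$ increases. From $q=F_y/(2\epsilon F)$ we
get
\begin{equation}
U^{-1/2}={\rm const}\times e^{\tau}|F|^{1/(2\epsilon)}, \tag{22}
\end{equation}
so by condition (5) both $U^{-1/2}$ and $r=BU^{-1/2}$ tend to infinity along these
curves. Put $A=\sqrt{|F|}$ and $dT=-dx/A$. Eq.~(14) becomes
$mA_{TT}/A+2B_{TT}/B=1$, whence $[\ln(A^mB^2)]_{TT}\le1$. As $A^mB^2\to\infty$,
the range of $T$ must be infinite. So is the proper time $\int U^{-1/2}dT$, and
hence no event of $J$ belongs to ${\cal B}$. Moreover $s>0$ throughout $J$.
Indeed, Eq.~(10) gives $s_y<0$ wherever $s=0$, so if $s\le0$ at some point this
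would persist to the future and $r$ could not diverge. Thus $r$ increases in a
future timelike direction, and no symmetry sphere in $J$ is future trapped.

If $J=I$ there is nothing more to examine. Otherwise $J$ ends at a similarity
horizon, the cosmological one, which we place at $x=0$; then $F'(0)=2$. We claim
that $B_0=B(0)>1$. In terms of $z=B^2-1$, Eq.~(13) is the linear equation
$Fz''+\nu F'z'=-2z$, so that in $J$
\begin{equation}
z'(x)=-2|F(x)|^{-\nu}\int_x^0|F|^{\nu-1}z\,d\tilde x. \tag{23}
\end{equation}
If $z(0)<0$, then $z$ decreases as $x$ decreases and is negative throughout $J$.
If $z(0)=0$, then $|z'(x)|\le C\max_{[x,0]}|z|$ on compact intervals, and
$z\equiv0$ by Gronwall's inequality. Both alternatives contradict condition (5).
Hence $B_0>1$, and Eq.~(21) gives $h(0)<0<j(0)$.

We can now follow the solution inward. Let $(0,x_1)$ be the largest interval on
which $F>0$. On it $X$ has the sign of $h'$ and $Z$ has the sign of $W$. By
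Eq.~(21) there are three cases.

(i) If $B_0^2=m+2$, then $j'(0)=0$. Eqs.~(18) and (20) and Gronwall's inequality
give $h'=j'=0$ on both sides of the horizon. Hence $B=B_0-x/B_0$ and $F=m+2-B^2$,
which has no further zero. The functions $B$ and $F$ determine $g$ and $\phi$
through Eqs.~(6) and (22), up to a shift of $\tau$. Since the metric (3) has
$F=m+2-B^2$, this case is the Friedmann solution.

(ii) If $B_0^2>m+2$, then $j'(0)>0$. Consider the largest interval
$(0,x_a)\subset(0,x_1)$ on which $h<0<j$ and $j'>0$. There $X'<0$ and $Z'>0$ by
Eqs.~(17) and (19). Both functions start from zero, so $h'<0$ and $W>0$. If
$x_a<x_1$, then at $x_a$ we still have $h<0<j$, and $hj'<jh'<0$ forces $j'>0$.
This contradicts maximality. Thus $x_a=x_1$, and $Z$ is positive and increasing up
to $x_1$.

(iii) If $1<B_0^2<m+2$, then $j'(0)<0$. This is the case which corresponds to
$M>0$ in Eq.~(1). We show that $(0,x_1)$ consists of at most three successive
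stages, with the following strict signs:
\begin{center}
\begin{tabular}{ccccc}
stage & $h$ & $j$ & $h'$ & $j'$\\ \hline
1 & $-$ & $+$ & $+$ & $-$\\
2 & $-$ & $-$ & $+$ & $-$\\
3 & $+$ & $-$ & $+$ & $-$
\end{tabular}
\end{center}
Let $(0,x_a)$ be the largest subinterval on which $h<0<j$ and $j'<0$. There $X'>0$
and $Z'<0$, so $h'>0$ and $W<0$. This is stage 1. If $x_a<x_1$, then
$hj'>jh'\ge0$ at $x_a$, so neither $h$ nor $j'$ vanishes there. Hence $j(x_a)=0$
and stage 2 begins. During stage 2, $X$ increases by Eq.~(17) and $B^4j'$
decreases by Eq.~(18), so none of $h'$, $j'$ and $j$ can reach zero. If this stage
ends at $x_b<x_1$, it follows that $h(x_b)=0$. Then $W(x_b)=jh'<0$ and stage 3
begins. During stage 3, $B^4j'$ still decreases, so $j'$ and $j$ stay negative,
while $h$ increases. Now $hj'<0$ and $Bj-Fh/B<0$, and Eq.~(19) shows that $Z$
decreases from its negative initial value. If the stage ended at $x_c<x_1$, we
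would have $jh'<hj'<0$ there and hence $h'(x_c)>0$, so that no sign could change.
Stage 3 therefore lasts until $x_1$.

In case (ii), and in whichever stage of case (iii) is the last, one of $X$ and $Z$
stays away from zero as $x\to x_1$. It is $X$ in stage 2 and $Z$ otherwise. Since
both vanish at a horizon, $x_1$ is not a horizon and must be the upper end of $I$.
So in all three cases {\it the cosmological horizon is the only similarity
horizon}. The metric (1) escapes this argument because the right-hand side of
Eq.~(17) vanishes for $m=1$.

To draw the causal consequences, take the radial null direction field which is
transverse to the horizon $x=0$. It is nowhere parallel to $\xi$, so it is spanned
by a $\xi$-invariant vector field $L$ with $Lx=-1$. This field is future directed
in $J$, and hence everywhere. As $L\phi$ is a continuous function of $x$ alone,
each integral curve of $L$ runs over the whole of $I$. Every event can therefore
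send a light signal into $J$, and ${\cal B}$ is empty. In $J$ we have
$L=-(\epsilon F)^{-1}(\partial_y-\partial_\tau)$, the relative sign being fixed by
the boundedness of $L\phi$ at the horizon, where $q=1$. Thus $g(\xi,L)$, which
never vanishes, is negative. For $x\ge0$ it follows that $\xi$ is causal and
future directed. Since $\xi r=r>0$, no symmetry sphere is future trapped there
either.

It remains to see what replaces the black hole in cases (ii) and (iii). Eqs.~(11),
(13) and (14) form an analytic first-order system for $(F,B,h,j)$ in the domain
$F,B>0$, and Eq.~(12) persists by analyticity. Continue the solution as far as
this system allows, and let $x_1$ now denote the end of that maximal interval. The
sign analysis above applies to it unchanged. The scalar curvature is
${\cal R}=(\nabla\phi)^2+4V$. The conformal metric
$Ug=-\epsilon^2Fd\tau^2+dx^2/F+B^2d\Omega_2^2$ has squared Weyl tensor
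$\frac43[-F''/2+(Fh)'/B+(1-Fh^2)/B^2]^2$, and by Eqs.~(13) and (14) the bracket
equals $-(m+1)Bj'$. Using also Eq.~(12), we obtain for the physical metric
\begin{equation}
\frac{\cal R}{V}=3-Bj'-3hj,\qquad
\frac{C_{abcd}C^{abcd}}{V^2}=\frac{16}{3}(Bj')^2. \tag{24}
\end{equation}
Suppose that both invariants were bounded as $x\to x_1$. Then $Bj'$ and $hj$ would
be bounded, and so would $P$ by Eq.~(14). We show that this is impossible.

Assume first that the solution ends in stage 2 or 3. Near $x_1$, both $j$ and
$B^4j'$ lie below a negative constant. Hence $h$ is bounded and $B$ is bounded
away from zero. Then $F'=2Bj$ also lies below a negative constant, so
$x_1<\infty$. Consequently $F$, $B$, $j'$ and $j$ are bounded. Because $X$ or $Z$
stays away from zero, Eq.~(16) keeps $F$ away from zero. The solution could then
be continued beyond $x_1$, a contradiction.

Assume next that it ends in stage 1 or belongs to case (ii), so that $F$ increases
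and $B$ decreases. The functions $|h|$ and $j$ are bounded: in stage 1 they both
decrease, and in case (ii) they both increase with bounded product. If $x_1$ were
infinite, $B>0$ would force $h\to0$. This cannot happen in case (ii). In stage 1,
where $P>0$, it would give $mBj'\le-1/2$ for large $x$ by Eq.~(14), which is
incompatible with $j>0$. So $x_1$ is finite, $F$ has a finite positive limit, and
the solution can terminate only because $B\to0$. In that event $h'=BP/F=O(B)$ and
$B^4j'\to0$. Integrating Eq.~(18) from $x$ to $x_1$ gives
$B^4|j'|\le CB^4(x_1-x)$. Hence $h'$, $j'$ and $Z$ all tend to zero, again a
contradiction.

One of the invariants (24) is therefore unbounded, and this singularity lies at
finite affine distance. In fact Eqs.~(14) and (21) give $m(Bj)'=-1-2hj<0$ at
$x=0$, so that $s(0)=1$ and $s'(0)=(Bj)'+2\epsilon hj<0$. For small negative $x$
we thus have $s>1$ and $Lr>0$. Along a radial null geodesic $r$ is a positive
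function of the affine parameter, and it is concave by the Raychaudhuri equation.
The geodesics tangent to $L$ must then have finite affine length toward the past.
We have proved the following.

\medskip
\noindent{\bf (I)} {\it Let $-1<\omega<-1/3$. A spherically symmetric
self-similar solution of Eq.~(2) with an accelerating end has an empty black-hole
region, no future-trapped symmetry sphere and at most one similarity horizon.
Every event can send a signal to the accelerating end. If there is a similarity
horizon, then $Vr^2>\alpha/(\alpha-1)$ on it. If this horizon value equals
$\alpha(3\alpha-1)/(\alpha-1)^2$, the solution is the Friedmann solution (3). For
any other value, its maximal self-similar continuation inward ends at a naked
singularity: there are past-incomplete null geodesics which reach the accelerating
end and along which one of the invariants (24) is unbounded toward the past.}
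\medskip

The bound on the number of horizons does depend on the accelerating end. The
variables (6) were suggested by the known relation between exponential potentials
and a cosmological constant in higher dimensions [11]. For integer $m$ and $F>0$,
Eqs.~(12)--(14) say that $dx^2/F+Fd\Omega_m^2+B^2d\Omega_2^2$ is an Einstein
metric. The product $B=1$, $F=m-x^2/m$ is a solution with two horizons for every
$m>1$. For $m=2,\dots,6$, so is each of the infinitely many Einstein metrics of
this form which B\"ohm constructed on $S^{m+1}\times S^2$ [12]. Our argument shows
that $B\le1$ on both horizons of any such solution, so that neither horizon opens
onto an accelerating universe.

One may ask whether (I) supports the conclusion of Ref.~[1] that quintessence
prevents gravitational collapse to a black hole. To show that it does not, we
place a contracting homogeneous core inside a compensating underdense region, in
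the manner of Oppenheimer and Snyder and of Einstein and Straus [13]. Homogeneous
scalar-field cores have been matched to Vaidya exteriors [14], and Yu has recently
used an untrapped Friedmann ball to form trapped surfaces from asymptotically flat
Einstein-Klein-Gordon data [15]. Here the exterior has to be exactly the universe
(3). We use the standard theorem [16] that smooth data satisfying the constraints
of Eq.~(2) have a unique maximal globally hyperbolic development, into which any
globally hyperbolic development of an open part of the data embeds.

At $t=t_0$ the solution (3) has Hubble rate $H=\alpha/t_0$, kinetic energy density
$H^2/\alpha$ and potential energy density $V_*=3H^2-H^2/\alpha$. On $\mathbb R^3$
we give $\phi$ its constant Friedmann value and a normal derivative $\Pi(r)\ge0$.
We take the metric and extrinsic curvature in the Lema\^{\i}tre-Tolman form
\begin{equation}
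dl^2=\frac{dr^2}{\Gamma^2}+r^2d\Omega_2^2,\qquad K^r{}_r=\frac{du}{dr},\qquad
K^\theta{}_\theta=K^\varphi{}_\varphi=\frac{u}{r}. \tag{25}
\end{equation}
The momentum constraint holds for every function $u(r)$, and the Hamiltonian
constraint is solved by
\begin{equation}
\Gamma^2=1+u^2-\frac{\mu}{r},\qquad
\mu(r)=\int_0^r\Big(V_*+\frac{\Pi^2}{2}\Big)\tilde r^2d\tilde r, \tag{26}
\end{equation}
where $\mu/2G$ is the Misner-Sharp mass. Choose lengths $R$ and $\ell$, and define
$\ell_1$ and $\eta_0$, by
\begin{equation}
0<R\le\frac{1}{2H},\qquad 0<\ell\le\frac{H^2R^3}{3\alpha},\qquad
\ell_1=\frac{11\ell}{10},\qquad \eta_0=\frac{3}{4\ell}. \tag{27}
\end{equation}
Then $\ell<R/12$, $\eta_0>18H$ and $V_*<\eta_0^2/2$.

On $[0,\ell_1]$ let $\Pi$ be smooth and nonincreasing, with
$V_*+\Pi^2/2=3\eta_0^2$ for $r\le\ell$ and $\Pi=0$ near $\ell_1$. On this interval
$\mu/r\le\eta_0^2r^2<0.69$. The integral
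$k=\frac12\int_0^{\ell_1}\Pi^2r^2dr$ satisfies
\[
\frac{H^2\ell_1^3}{3\alpha}<\frac56\eta_0^2\ell^3<k<0.69\,\ell_1
<\frac{H^2R^3}{3\alpha}.
\]
We can therefore continue $\Pi$ smoothly so that $0\le\Pi^2/2\le H^2/\alpha$ on
$[\ell_1,R]$, $\Pi^2/2=H^2/\alpha$ for $r\ge R$, and
$\frac12\int_0^R\Pi^2r^2dr=H^2R^3/(3\alpha)$. This makes $\mu=H^2r^3$ for
$r\ge R$, while on $[\ell_1,R]$ we have $\mu/r<0.69+H^2R^2<1$. Finally, let $u$ be
any smooth function equal to $-\eta_0r$ for $r\le\ell$ and to $Hr$ for $r\ge R$.

These data are smooth, with $\Gamma=1$ for $r\le\ell$ and for $r\ge R$, and
outside the radius $R$ they are exactly those of the solution (3). Since
$\Gamma>|u|$ for $r\le R$, the outward null expansion $2(\Gamma+u)/r$ of every
symmetry sphere is positive. Any closed surface in the slice touches one of these
spheres from inside at its point of largest $r$, and its outward expansion there
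is at least that of the sphere. So the slice contains no closed trapped surface.

The core $r<\ell$ evolves as part of a flat Friedmann model, with scale factor $a$
initially equal to $1$ and contraction rate $\eta=-\dot a/a$ initially equal to
$\eta_0$. Because $d(a^3\dot\phi)/dt=\lambda a^3V>0$, the field keeps increasing
and $V\le V_*$. The Friedmann equations give $\dot\eta=\dot\phi^2/2=3\eta^2-V$,
and hence
\begin{equation}
\frac52\eta^2\le\dot\eta\le3\eta^2,\qquad
\frac{d}{dt}\ln(a\eta)\ge\frac32\eta\ge\frac12\frac{d}{dt}\ln\eta,\qquad
-\frac{d}{dt}\frac{1}{a\eta}\ge\frac{3}{2a}. \tag{28}
\end{equation}
By the first inequality $\eta$ diverges within a proper time $2/(5\eta_0)$, and so
does ${\cal R}=6V-6\eta^2$. By the second, $a\eta\to\infty$. By the third, the
conformal time $\sigma=\int_{t_0}^t dt/a$ has at the singularity a value
$\sigma_*\le2/(3\eta_0)=8\ell/9$.

If $\chi$ is the comoving radius in this model, the development of our data
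contains the region $\chi+\sigma<\ell$, $0\le\sigma<\sigma_*$. It therefore
contains the nonempty open set
\begin{equation}
\chi+(\sigma_*-\sigma)<\ell/9,\qquad 0<\sigma<\sigma_*. \tag{29}
\end{equation}
No future-directed causal curve leaves this set, and every inextendible one
reaches infinite curvature in finite proper time. So the set (29) lies in
${\cal B}$. Its symmetry spheres are trapped as soon as $a\eta\chi>1$, which
eventually happens for each $0<\chi<\ell/9$.

The development also contains the region $\chi>R+\sigma$ of the solution (3),
whose own conformal time $\sigma$ increases to the finite limit
$\sigma_\infty=t_0/(\alpha-1)$. From any event in that region an outgoing light
ray reaches a comoving observer with $\chi>R+\sigma_\infty$, who remains in the
region for an infinite proper time. This region is thus disjoint from ${\cal B}$,
and ${\cal B}$ has a nonempty boundary, the event horizon. As the mass $M$ of the
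core is given by $2GM=\mu(\ell)=9\ell/16$, we arrive at our second result.

\medskip
\noindent{\bf (II)} {\it Let $-1<\omega<-1/3$, and let $H$ be the Hubble rate of
the universe (3) at any given time. For every $0<R\le1/(2H)$ and every mass $M$
with $0<GM\le3H^2R^3/(32\alpha)$, there are smooth initial data for Eq.~(2) on
$\mathbb R^3$ which contain no closed trapped surface, agree with that universe
outside a ball of radius $R$, and have a core of mass $M$ that collapses. Their
development has a nonempty black-hole region containing trapped spheres and a
spacelike curvature singularity. It also has an exactly Friedmann exterior region
which accelerates forever.}
\medskip

For $\omega=-0.9$ and $H^{-1}=1.4\times10^{10}$ years, (II) allows every core mass
up to about $10^{20}$ solar masses. Quintessence therefore imposes no bound like
the $10^{15}$ g proposed in Ref.~[1], and adopting it in place of a cosmological
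constant does not oblige one to give up black holes. What it does exclude, by (I),
is a spherical black hole that shares the scaling symmetry of the background. The
self-similar growth suggested in Refs.~[2,7] has no exact realization of this
kind, and the perfect-fluid black holes of Ref.~[5] have no scalar-field
counterpart, although the two matter models give the same homogeneous expansion.
Our arguments do not determine the late-time mass of the holes in (II). In view of
(I) it is natural to expect that they become small compared with the cosmological
horizon, but a proof would require control of the time-dependent region between
the core and the Friedmann exterior.

\section*{References}
\begin{description}
\item[{[1]}] P.F. Gonz\'alez-D\'{\i}az, {\it Can black holes exist in an
accelerating universe?}, gr-qc/0205057.
\item[{[2]}] R. Bean and J. Magueijo, Phys. Rev. D66 (2002) 063505.
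\item[{[3]}] K.A. Bronnikov and O.B. Zaslavskii, Phys. Rev. D78 (2008) 021501;
H. Maeda and C. Mart\'{\i}nez, {\it Existence and absence of Killing horizons in
static solutions with symmetries}, arXiv:2402.11012.
\item[{[4]}] T. Harada, H. Maeda and B.J. Carr, Phys. Rev. D74 (2006) 024024,
astro-ph/0604225.
\item[{[5]}] H. Maeda, T. Harada and B.J. Carr, Phys. Rev. D77 (2008) 024023.
\item[{[6]}] M. Kyo, T. Harada and H. Maeda, {\it Asymptotically Friedmann
self-similar scalar field solutions with potential}, arXiv:0804.1410.
\item[{[7]}] B.J. Carr, T. Harada and H. Maeda, {\it Can a primordial black hole
or wormhole grow as fast as the universe?}, Class. Quantum Grav. 27 (2010) 183101,
arXiv:1003.3324.
\item[{[8]}] S. Chadburn and R. Gregory, Class. Quantum Grav. 31 (2014) 195006;
R. Gregory, D. Kastor and J. Traschen, {\it Evolving black holes in inflation},
arXiv:1804.03462.
\item[{[9]}] G.W. Gibbons and K. Maeda, Phys. Rev. Lett. 104 (2010) 131101.
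\item[{[10]}] F. Lucchin and S. Matarrese, Phys. Rev. D32 (1985) 1316.
\item[{[11]}] See, e.g., J.M. Heinzle and A.D. Rendall, Commun. Math. Phys. 269
(2007) 1.
\item[{[12]}] C. B\"ohm, Invent. Math. 134 (1998) 145; see also G.W. Gibbons,
S.A. Hartnoll and C.N. Pope, hep-th/0208031.
\item[{[13]}] J.R. Oppenheimer and H. Snyder, Phys. Rev. 56 (1939) 455;
A. Einstein and E.G. Straus, Rev. Mod. Phys. 17 (1945) 120.
\item[{[14]}] R. Giamb\`o, F. Giannoni and G. Magli, math/0703512.
\item[{[15]}] X. Yu, {\it A construction of Cauchy data for trapped surface
formation in the massive Einstein-Klein-Gordon system}, arXiv:2611.14315.
\item[{[16]}] Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. 14 (1969) 329;
H. Ringstr\"om, {\it The Cauchy Problem in General Relativity} (European
Mathematical Society, Z\"urich, 2009).
\end{description}

\end{document}
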